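\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bdd}{\operatorname{b}_{\eps}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\dist}{dist}

\title[Bandwidth, pathwidth, and expansion]{Bandwidth, pathwidth, and
expansion: a short proof of the sublinear equivalence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Pruessmann, Taraz, and W\"urfl showed that for graphs of bounded
degree the following properties are equivalent: sublinear bandwidth, sublinear
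treewidth, sublinear separators, and the absence of linear-sized expanding
subgraphs. We give a short, self-contained proof. Its main step sorts the
vertices by one explicit function, and shows that an $n$-vertex graph with
maximum degree~$\Delta$ and pathwidth~$p$ has bandwidth at most
$n/k+\Delta^{k-2}p$ for every integer $k\ge2$. The original quantitative bound
on the bandwidth follows, as do better asymptotic constants for planar and
minor-free graphs.
\end{abstract}

\maketitle

\section{Introduction}

Many graph parameters express how closely a graph resembles a path or a tree,
or how cheaply it can be cut into pieces. Among these, bandwidth is a
particularly demanding one. The \emph{bandwidth} $\bw(G)$ of a graph $G$ is the
least integer $b\ge0$ for which the vertices can be ordered so that the
positions of the two ends of each edge are at most $b$ apart.\footnote{In
\cite{BPTW} edgeless graphs have bandwidth~$1$ rather than~$0$. This makes no
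difference to Theorems~\ref{thm:sep-band} and~\ref{thm:main}.}
Two things evidently force it to be large: a vertex of high degree, and a big
subgraph that expands well.

B\"ottcher, Pruessmann, Taraz, and W\"urfl~\cite{BPTW} proved that, once the
degrees are bounded, expansion is the only obstruction to sublinear bandwidth.
Their \emph{sublinear equivalence theorem} (Theorem~\ref{thm:main} below) says
that bandwidth, treewidth, separation number, and the order of a largest
expanding subgraph are then all sublinear as soon as one of them is. Its
quantitative form (Theorem~\ref{thm:sep-band}) extends a bound of
Chung~\cite{Chu} for trees. Combined with the bandwidth theorem of B\"ottcher,
Schacht, and Taraz~\cite{BST}, it shows that graphs of high minimum degree are
universal for bounded-degree planar graphs. The only proof of the full
equivalence that we know from the literature is the original one; later work
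such as~\cite{HHKL} uses the result as a black box.

\medskip

The proof in~\cite{BPTW} rests on two constructions. The first extracts
separators recursively, bounds their number by a weighted count in the
recursion tree, surrounds them by buffer zones, and distributes separators,
buffers, and remaining vertices over a row of buckets, which is then checked
against each type of edge. The second assembles a balanced separator from
non-expanding sets and glues tree decompositions along it.

In this note we replace both by short arguments about vertex orderings. A direct
induction shows that a graph without big expanders has an ordering in which
every initial segment has few neighbours (Theorem~\ref{thm:bound-pw}). Number
the vertices $1,\dots,n$ in this order, and sort them again by the value of
\[
  f(v)=\min_{u}\Big(u+\frac nk\,\dist(u,v)\Big).
\]
A single count shows that, for suitable $k$, all edges are now short
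(Theorem~\ref{thm:pw-band}). The remaining implications are standard, and we
include their proofs as well.

\section{Definitions and Results}\label{sec:results}

All graphs are finite, simple, and have at least one vertex. We write
$[n]=\{1,\dots,n\}$. For a graph $G=(V,E)$ and $U\subseteq V$, let
$N(U)=N_G(U)$ consist of the vertices in $V\setminus U$ with a neighbour
in~$U$. Vertices in different components have distance~$\infty$. We begin with
the three parameters that are compared with the bandwidth in~\cite{BPTW}.

\begin{definition}[treewidth]
A tree decomposition of $G=(V,E)$ assigns a set $X_i\subseteq V$ to each node
$i$ of a tree $T$, so that each edge of $G$ lies within some $X_i$ and, for
each $v\in V$, the nodes $i$ with $v\in X_i$ form a non-empty subtree of $T$.
The treewidth $\tw(G)$ is the least possible value of $\max_i|X_i|-1$.
\end{definition}

\begin{definition}[separator, separation number]
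A set $S$ is a separator of a graph $H$ on $h$ vertices if $V(H)\setminus S$
splits into two (possibly empty) sets $A$ and $B$, each of size at most $2h/3$,
with no edge between them. The separation number $\s(G)$ is the least $s$ such
that each subgraph of $G$ has a separator of size at most~$s$.
\end{definition}

\begin{definition}[expander, boundedness]
Let $\eps>0$. A graph $H$ on $h$ vertices is an $\eps$-expander if
$|N_H(U)|\ge\eps|U|$ whenever $|U|\le h/2$. The $\eps$-boundedness $\bdd(G)$ is
the largest order of a subgraph of $G$ that is an $\eps$-expander.
\end{definition}

Our proof passes through one more parameter. It is also called the vertex
separation number. Kinnersley~\cite{Kin} showed that it agrees with pathwidth
as usually defined, but we need only the definition given here.

\begin{definition}[pathwidth]
The width of an ordering of $V(G)$ is the maximum of $|N(U)|$ over its initial
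segments $U$. The pathwidth $\pw(G)$ is the least width of an ordering
of~$V(G)$.
\end{definition}

Every graph satisfies
\begin{equation}\label{eq:chain}
  \tw(G)\le\pw(G)\le\bw(G).
\end{equation}
Indeed, take any ordering and identify $V(G)$ with $[n]$ accordingly. The sets
$X_i=\{i\}\cup N([i])$ form a tree decomposition along the path $1,\dots,n$,
which gives the first inequality. If no edge is longer than $b$, then
$N([i])\subseteq\{i+1,\dots,i+b\}$, which gives the second.

We go back from treewidth to bandwidth in four steps. The first is due to
Robertson and Seymour~\cite{RS}. The second is also well known; see, for
example, Krivelevich~\cite[Section~5]{Kri}.

\begin{theorem}[treewidth$\to$separator]\label{thm:tw-sep}
For every graph $G$ we have $\s(G)\le\tw(G)+1$.
\end{theorem}

\begin{proposition}[separator$\to$bounded]\label{prop:sep-bound}
For every graph $G$ and every $\eps>0$ we have $\bdd(G)\le3(1+1/\eps)\s(G)$.
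\end{proposition}

The third step strengthens the inequality $\tw(G)\le2\bdd(G)+2\eps n$ of
\cite[Theorem~6]{BPTW}. The idea of splitting along a non-expanding set, with
no attempt to balance the two sides, was used for treewidth by Grohe and
Marx~\cite{GM}. We apply it to orderings.

\begin{theorem}[bounded$\to$pathwidth]\label{thm:bound-pw}
For every $n$-vertex graph $G$ and every $\eps>0$ we have
$\pw(G)\le\bdd(G)+\eps n$.
\end{theorem}

The fourth step is the main contribution of this note, and the only one that
involves the degrees.

\begin{theorem}[pathwidth$\to$bandwidth]\label{thm:pw-band}
Let $\Delta\ge1$ and $k\ge2$ be integers. If $G$ has $n$ vertices and maximum
degree at most $\Delta$, then
\[
  \bw(G)\le\frac nk+\Delta^{k-2}\pw(G).
\]
\end{theorem}

We have not found this inequality or its proof elsewhere, but the ingredients
have a history. The formula for $f$ is the classical one for extending
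Lipschitz functions (McShane~\cite{McS}). Sorting vertices along a Lipschitz
map to the line is familiar from approximation algorithms for bandwidth
(Feige~\cite{Fei}). Finally, we use the degree bound for the same purpose
as~\cite{BPTW}: it ensures that few vertices are close to a small cut.

A suitable choice of $\eps$ and $k$ in the last three results gives the
quantitative bound of B\"ottcher, Pruessmann, Taraz, and W\"urfl, including its
constant.

\begin{theorem}[{separator$\to$bandwidth, \cite[Theorem~5]{BPTW}}]
\label{thm:sep-band}
Let $\Delta\ge2$ be an integer. If $G$ has $n\ge2$ vertices and maximum degree
at most $\Delta$, then
\[
  \bw(G)\le\frac{6n}{\log_\Delta(n/\s(G))}.
\]
\end{theorem}

We can now state their main theorem. Call a graph parameter $\pi$
\emph{sublinear} on a class $\cC$ if for each $\beta>0$ there is $n_0$ such
that $\pi(G)\le\beta n$ whenever $G\in\cC$ has $n\ge n_0$ vertices.
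In~\cite{BPTW} the class is taken to be hereditary, but neither proof needs
this.

\begin{theorem}[{sublinear equivalence theorem, \cite[Theorem~8]{BPTW}}]
\label{thm:main}
Fix a positive integer $\Delta$ and a class $\cC$ of graphs of maximum degree
at most $\Delta$. Each of the following statements implies the other three.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=*]
\item\label{it:tw} The treewidth is sublinear on $\cC$.
\item\label{it:bw} The bandwidth is sublinear on $\cC$.
\item\label{it:bd} For every $\eps>0$, the $\eps$-boundedness is sublinear
  on $\cC$.
\item\label{it:s} The separation number is sublinear on $\cC$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:proofs} we first deduce Theorem~\ref{thm:main} from the
four steps, then prove these in reverse order, and finish with the calculation
for Theorem~\ref{thm:sep-band}. Section~\ref{sec:appl} records two further
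consequences of the method.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
The implications
\ref{it:bw}$\Rightarrow$\ref{it:tw}$\Rightarrow$\ref{it:s}$\Rightarrow$\ref{it:bd}
are immediate from~\eqref{eq:chain}, Theorem~\ref{thm:tw-sep}, and
Proposition~\ref{prop:sep-bound}, respectively.

\ref{it:bd}$\Rightarrow$\ref{it:bw}:\quad
Let $\beta>0$. Fix an integer $k\ge\max\{2,3/\beta\}$ and put
$\eps:=\beta\Delta^{2-k}/3$. If $G\in\cC$ has $n$ vertices and $n$ is large
enough, then $\bdd(G)\le\eps n$ by~\ref{it:bd}. Theorems~\ref{thm:bound-pw}
and~\ref{thm:pw-band} now give
$\bw(G)\le n/k+\Delta^{k-2}\cdot2\eps n\le\beta n$.
\end{proof}

\subsection{Pathwidth and bandwidth}

An ordering of small width may have very long edges. To shorten them, we let
each vertex $u$ pull the vertices at distance $j$ from it back to position
$u+jn/k$, unless they are already further left. No vertex can pull over a
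distance of $k$ or more, so only few vertices are dragged across any given
point.

\begin{proof}[Proof of Theorem~\ref{thm:pw-band}]
Identify $V(G)$ with $[n]$ by an ordering of width $p:=\pw(G)$. Put $m:=n/k$
and
\[
  f(v):=\min_{u\in[n]}\big(u+m\dist(u,v)\big).
\]
Then $1\le f(v)\le v$, since $u=v$ is allowed, and $|f(v)-f(w)|\le m$ for every
edge $vw$, by the triangle inequality. List the vertices in non-decreasing
order of $f$, breaking ties arbitrarily.

Consider an edge $vw$ with $v$ listed before $w$. Let $t:=f(w)$ and
$U:=\{u\in[n]:u\le t\}$, so that $|N(U)|\le p$. We count the vertices $x$
listed from $v$ to $w$ inclusive. Each of them satisfies $t-m\le f(x)\le t$.

If $x\in U$, then $t-m\le f(x)\le x\le t$. There are at most $m+1$ such
integers~$x$.

If $x\notin U$, choose $u$ with $u+m\dist(u,x)=f(x)\le t\le mk$. Then $u\in U$
and, as $u\ge1$, also $\dist(u,x)\le k-1$. For $j\ge1$, at most
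$p(\Delta-1)^{j-1}$ vertices have distance exactly $j$ from $U$. By the
binomial theorem, the number of such $x$ is therefore at most
\[
  p\sum_{j=1}^{k-1}(\Delta-1)^{j-1}\le p\Delta^{k-2}.
\]

Hence the positions of $v$ and $w$ in the list differ by at most
$m+p\Delta^{k-2}$.
\end{proof}

\subsection{Boundedness}

To find an ordering of small width, it is enough to put a non-expanding set
first.

\begin{proof}[Proof of Theorem~\ref{thm:bound-pw}]
We use induction on $n$. If $G$ is an $\eps$-expander, as it is for $n=1$, then
$\pw(G)\le n=\bdd(G)$. Otherwise there is a set $U$ with $1\le|U|\le n/2$ and
$|N(U)|<\eps|U|$. Both $G[U]$ and $G-U$ have at most $n-|U|$ vertices and
$\eps$-boundedness at most $\bdd(G)$. So both have orderings of width at most
$\bdd(G)+\eps(n-|U|)$. Concatenate these, starting with $U$. An initial segment
$I$ of the result satisfies
\[
  N(I)\subseteq N(U)\cup N_{G[U]}(I)
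  \qquad\text{or}\qquad
  N(I)\subseteq N(U)\cup N_{G-U}(I\setminus U),
\]
according as $I\subseteq U$ or $I\supseteq U$. Thus
$|N(I)|\le\eps|U|+\bdd(G)+\eps(n-|U|)=\bdd(G)+\eps n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep-bound}]
Let $H\subseteq G$ be an $\eps$-expander on $h=\bdd(G)$ vertices. Take a
separator $S$ of $H$ with $|S|\le\s(G)$, and name its sides so that
$|A|\le|B|$. Then $|A|\le h/2$ and $N_H(A)\subseteq S$, so $|A|\le|S|/\eps$.
Hence $h/3\le h-|B|=|S|+|A|\le(1+1/\eps)\s(G)$.
\end{proof}

\subsection{Treewidth and separation}

For completeness, here is the usual argument for the last remaining step.

\begin{proof}[Proof of Theorem~\ref{thm:tw-sep}]
Passing to a subgraph does not increase the treewidth, so it suffices to find a
separator of size at most $\tw(G)+1$ in $G$ itself. Let $G$ have $n$ vertices,
and take an optimal tree decomposition. Suppose that for every node~$i$ the
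graph $G-X_i$ has a component $C_i$ with more than $n/2$ vertices. As $C_i$ is
connected, the nodes $j$ for which $X_j$ meets $C_i$ form a subtree $T_i$, and
$i\notin T_i$. Any two of the $C_i$ meet, hence so do any two of the $T_i$. But
pairwise intersecting subtrees have a common node $j$ (root the tree and take
the deepest of their top nodes). This contradicts $j\notin T_j$.

So for some $i$ all components of $G-X_i$ have at most $n/2$ vertices. Add them
to a set $A$, largest first, until $|A|\ge n/3$ or none is left, and let $B$ be
the union of the others. Then $|B|\le2n/3$. Also $|A|\le2n/3$, because a second
component is added only if all components have fewer than $n/3$ vertices. Thus
$X_i$ is a separator.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{Separation and bandwidth}

The quantitative bound needs no further construction.

\begin{proof}[Proof of Theorem~\ref{thm:sep-band}]
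Let $\beta:=\log_\Delta(n/\s(G))$. Since $1\le\s(G)\le\lceil n/3\rceil<n$, we
have $0<\beta\le n$. The claim $\bw(G)\le6n/\beta$ is clear if $\beta\le6$. It
is also clear if $\Delta=2$, as disjoint unions of paths and cycles have
bandwidth at most~$2$. So let $\Delta\ge3$ and $\beta>6$, and put
\[
  x:=\beta/4>3/2
  \qquad\text{and}\qquad
  \delta:=\sqrt{\s(G)/n}=\Delta^{-2x}<1/6.
\]
Proposition~\ref{prop:sep-bound} and Theorem~\ref{thm:bound-pw} with
$\eps=2\delta$ give
\[
  \pw(G)\le3\Big(1+\frac1{2\delta}\Big)\delta^2n+2\delta n
  =\Big(3\delta+\frac72\Big)\delta n\le4\delta n.
\]
Apply Theorem~\ref{thm:pw-band} with $k=\lceil x\rceil\ge2$. Since
$\Delta^{x+1}\ge9e^{x-1}\ge9x$, we obtain
\[
  \bw(G)\le\frac nx+\Delta^{x-1}\cdot4\delta n
  =\frac nx+\frac{4n}{\Delta^{x+1}}
  \le\frac{13n}{9x}=\frac{52n}{9\beta}<\frac{6n}{\beta}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:appl}

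\subsection{Separator theorems}

Planar graphs on $n$ vertices have separators of size at most $2\sqrt{2n}$
(Lipton and Tarjan~\cite{LT}). Graphs on $n$ vertices that exclude an
$h$-vertex minor have separators of size at most $h^{3/2}\sqrt n$ (Alon,
Seymour, and Thomas~\cite{AST}). The bandwidth bounds derived from these
theorems in~\cite{BPTW} are $15n/\log_\Delta n$ and $12n/\log_\Delta(n/h^3)$,
respectively. Theorem~\ref{thm:pw-band} lowers both constants to $2+o(1)$.

\begin{corollary}
Fix $c>0$ and an integer $\Delta\ge2$. Let $G$ be an $n$-vertex graph of
maximum degree at most $\Delta$ in which every subgraph $H$ has a separator of
size at most $c\sqrt{|V(H)|}$. Then $\bw(G)\le(2+o(1))\,n/\log_\Delta n$ as
$n\to\infty$.
\end{corollary}

\begin{proof}
Order the two sides of a separator recursively, one after the other, and put
the separator last. Since $c\sqrt n+6c\sqrt{2n/3}\le6c\sqrt n$, induction gives
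$\pw(G)\le6c\sqrt n$. (This argument is standard; see, for example,
\cite[Lemma~2]{MP}.) Let $L:=\log_\Delta n$ and
$k:=\lfloor L/2-2\log_\Delta L\rfloor$. For large $n$,
Theorem~\ref{thm:pw-band} gives $\bw(G)\le n/k+6cn/L^2=(2+o(1))\,n/L$.
\end{proof}

\subsection{Unbounded degrees}

Stars show that Theorem~\ref{thm:main} fails without a degree bound, but the
proof indicates a version that survives. Let $G^r$ be the graph on $V(G)$ in
which two distinct vertices are adjacent if their distance in $G$ is at
most~$r$.

\begin{corollary}
The bandwidth is sublinear on an arbitrary class $\cC$ if and only if, for
every integer $r\ge1$, the parameter $G\mapsto\tw(G^r)$ is sublinear on~$\cC$.
\end{corollary}

\begin{proof}
One direction follows from $\tw(G^r)\le\bw(G^r)\le r\bw(G)$. Conversely, if
$\tw(G^r)$ is sublinear then so is $\pw(G^r)$, by Theorem~\ref{thm:tw-sep},
Proposition~\ref{prop:sep-bound}, and Theorem~\ref{thm:bound-pw}. Now run the
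proof of Theorem~\ref{thm:pw-band} for $G$, starting from an ordering of least
width for $G^{k-1}$. The vertices $x\notin U$ counted there all lie in
$N_{G^{k-1}}(U)$. Hence $\bw(G)\le n/k+\pw(G^{k-1})$ for every $k\ge2$, and so
the bandwidth is sublinear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST}
N.~Alon, P.~Seymour, and R.~Thomas, \emph{A separator theorem for nonplanar
graphs}, J. Amer. Math. Soc. \textbf{3} (1990), 801--808.

\bibitem{BPTW}
J.~B\"ottcher, K.~P. Pruessmann, A.~Taraz, and A.~W\"urfl, \emph{Bandwidth,
expansion, treewidth, separators and universality for bounded-degree graphs},
European J. Combin. \textbf{31} (2010), 1217--1227; arXiv:0910.3014.

\bibitem{BST}
J.~B\"ottcher, M.~Schacht, and A.~Taraz, \emph{Proof of the bandwidth
conjecture of Bollob\'as and Koml\'os}, Math. Ann. \textbf{343} (2009),
175--205.

\bibitem{Chu}
F.~R.~K. Chung, \emph{Labelings of graphs}, Selected Topics in Graph Theory~3,
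Academic Press, 1988, pp.~151--168.

\bibitem{Fei}
U.~Feige, \emph{Approximating the bandwidth via volume respecting embeddings},
J. Comput. System Sci. \textbf{60} (2000), 510--539.

\bibitem{GM}
M.~Grohe and D.~Marx, \emph{On tree width, bramble size, and expansion},
J. Combin. Theory Ser.~B \textbf{99} (2009), 218--228.

\bibitem{HHKL}
W.~Huang, D.~Hume, S.~J. Kelly, and R.~Lam, \emph{A coarse geometric approach
to graph layout problems}, arXiv:2312.07105.

\bibitem{Kin}
N.~G. Kinnersley, \emph{The vertex separation number of a graph equals its
path-width}, Inform. Process. Lett. \textbf{42} (1992), 345--350.

\bibitem{Kri}
M.~Krivelevich, \emph{Expanders -- how to find them, and what to find in them},
Surveys in Combinatorics 2019, Cambridge University Press, 2019;
arXiv:1812.11562.

\bibitem{LT}
R.~J. Lipton and R.~E. Tarjan, \emph{A separator theorem for planar graphs},
SIAM J. Appl. Math. \textbf{36} (1979), 177--189.

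\bibitem{McS}
E.~J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc.
\textbf{40} (1934), 837--842.

\bibitem{MP}
N.~H. Mustafa and J.~Pach, \emph{A graded version of the separator theorem for
planar graphs}, arXiv:2610.34512.

\bibitem{RS}
N.~Robertson and P.~D. Seymour, \emph{Graph minors. II. Algorithmic aspects of
tree-width}, J. Algorithms \textbf{7} (1986), 309--322.

\end{thebibliography}

\end{document}
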